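\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lcl}{L^{\rm cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A sharp correction to the Golden-Thompson inequality]{A sharp correction to the Golden-Thompson inequality and the Harrell-Hermi conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Heat trace; Kac inequality; Golden-Thompson inequality; Lieb-Thirring inequalities; Hardy and Poincar\'e inequalities; sum rules; Weizs\"acker term; minimal submanifolds}


\begin{abstract}
We show that one third of any Hardy potential can be added to the classical side of the Golden-Thompson inequality, and that one third is optimal. This proves the conjecture of Harrell and Hermi on the Dirichlet heat trace in every dimension, with an exponent which is sharp as the dimension grows. The method also gives Lieb-Thirring inequalities with the semiclassical constant and a positive gradient term.
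\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec:Intro}

Let $\Omega\subset\R^d$ be an open set of finite measure and let $\lambda_1\le\lambda_2\le\dots$ be the eigenvalues of its Dirichlet Laplacian. \emph{Kac's inequality} \cite{Kac} reads
\begin{equation}\label{Kac}
Z_\Omega(t):=\sum_{j\ge1}e^{-t\lambda_j}\le\frac{|\Omega|}{(4\pi t)^{d/2}}\quad\forall\;t>0\,.
\end{equation}
It is the case $V=0$ of the \emph{Golden-Thompson inequality}
\begin{equation}\label{GT}
\Tr e^{-t(-\Delta_\Omega+V)}\le\frac1{(4\pi t)^{d/2}}\int_\Omega e^{-tV}\,dx\,,
\end{equation}
due to Golden, Symanzik and Thompson (see \cite{Simon}). By Weyl's law, the two sides of \eqref{Kac} are equivalent as $t\to0$, so the constant cannot be lowered. On the other hand, $Z_\Omega(t)$ decays exponentially as $t\to\infty$, which \eqref{Kac} does not reflect.

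Starting from Melas' refinement \cite{Melas} of the Berezin-Li-Yau inequality, E.~Harrell and L.~Hermi \cite{HH} inserted an exponential factor in \eqref{Kac}. Its rate is proportional to the volume divided by the moment of inertia of $\Omega$, and degenerates for elongated sets. They conjectured that the volume alone is enough, namely that
\begin{equation}\label{HH}
Z_\Omega(t)\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,\exp\Big(-\frac t{|\Omega|^{2/d}}\Big)\quad\forall\;t>0\,.
\end{equation}
The closest result is due to L.~Geisinger and T.~Weidl \cite{GW}. They combined Berezin inequalities with remainder terms and Luttinger's comparison with balls \cite{Luttinger}. Their bound implies \eqref{HH} up to dimension $633$. The Berezin-Li-Yau inequality has since been refined in several ways, most recently in \cite{GJL,JL,WX}, but to our knowledge \eqref{HH} has remained open in general dimension, and so has the order of magnitude in $d$ of the best exponent.

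A second line of work uses Hardy or Poincar\'e inequalities. If $-\Delta_\Omega\ge U$, one can write $-\Delta_\Omega\ge-\frac12\Delta_\Omega+\frac12U$ and then apply \eqref{GT}, as E.~B.~Davies did in \cite{Davies}. This produces decay, but multiplies the constant by $2^{d/2}$. Any other splitting of the kinetic energy also spoils the constant. We show that a fixed fraction of $U$ can be had at no cost. For a constant $U$, the result is the following.

\begin{theorem}\label{Thm:Main}
Let $d\ge1$ and let $\Omega\subset\R^d$ be an open set of finite measure. For all $t>0$,
\begin{equation}\label{Main}
Z_\Omega(t)\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,e^{-\frac13t\lambda_1}\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,\exp\Big(-\frac{\pi e}6\,\frac{d\,t}{|\Omega|^{2/d}}\Big)\,.
\end{equation}
In these two bounds on $Z_\Omega(t)$, neither $\frac13$ nor $\frac{\pi e}6$ can be replaced by a larger number independent of $d$.
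\end{theorem}

Since $\pi e/6>1.42$, Conjecture \eqref{HH} follows, with an additional factor larger than $d$ in the exponent. As an example, a Mellin transform of \eqref{Main} gives
\[
\sum_{j\ge1}\lambda_j^{-s}\le\Big(\frac6{\pi e\,d}\Big)^{s-\frac d2}\,\frac{\Gamma(s-\frac d2)}{\Gamma(s)}\,\frac{|\Omega|^{2s/d}}{(4\pi)^{d/2}}\quad\forall\;s>\frac d2\,.
\]
Without its first factor, this is the bound on the spectral zeta function which accompanies \eqref{HH} in \cite{HH}.

Our proof shares two steps with the argument by which J.~Dolbeault, M.~J.~Esteban and M.~Loss \cite{DEL} proved the symmetry of extremals of Caffarelli-Kohn-Nirenberg inequalities. For a function on a product space, they apply a sharp spectral estimate along the fibers. The energy left unused controls, by Schwarz's inequality, the gradient of the $\mathrm L^2$ norm along the fibers, and a Poincar\'e inequality is then applied to this norm. We use these last two steps for the kernel $K$ of $e^{-tH/2}$, viewed as the function $K(x,x+z)$ of a base point $x$ and a fiber variable $z$. Our spectral estimate is the sum rule of E.~Harrell and J.~Stubbe \cite{HS}, which Stubbe \cite{Stubbe} turned into a proof of \eqref{GT} by monotonicity in Planck's constant. The new observation is that the remainder discarded in that proof dominates one third of the energy of $K(x,x+z)$ in the variable $x$.

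Section~\ref{Sec:Hardy} contains the general form of Theorem~\ref{Thm:Main} and the known inequalities that we need. The upper bounds are proved in Section~\ref{Sec:Proof}. Their optimality and a dual formulation are established in Section~\ref{Sec:Dual}. Section~\ref{Sec:LT} deals with Lieb-Thirring inequalities, for which we do not claim that our coefficients are optimal. Section~\ref{Sec:General} extends the heat trace bound to minimal submanifolds.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hardy potentials and semiclassical inequalities}\label{Sec:Hardy}

From now on $\Omega\subset\R^d$ is an arbitrary open set and all functions are real valued.

\subsubsection*{Hardy potentials}
We call $U\in\mathrm L^\infty_{\rm loc}(\Omega)$ a \emph{Hardy potential} on $\Omega$ if
\begin{equation}\label{Hardy}
\int_\Omega U\,v^2\,dx\le\int_\Omega|\nabla v|^2\,dx\quad\forall\;v\in C_c^\infty(\Omega)\,.
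\end{equation}
No sign is imposed on $U$. The case $U=\lambda_1$ is the Poincar\'e inequality.

For $V\in\mathrm L^\infty_{\rm loc}(\Omega)$, let $\lambda_j\in[-\infty,\infty)$ be the min-max values of the form $\int_\Omega(|\nabla u|^2+Vu^2)\,dx$ on $C_c^\infty(\Omega)$. For a continuous, non-increasing function $G\ge0$ we set $\Tr G(-\Delta_\Omega+V):=\sum_jG(\lambda_j)$. Theorem~\ref{Thm:Main} rests on the next statement.

\begin{theorem}\label{Thm:GT}
Let $V\in\mathrm L^\infty_{\rm loc}(\Omega)$ and let $U$ be a Hardy potential on $\Omega$. Then
\begin{equation}\label{GTU}
\Tr e^{-t(-\Delta_\Omega+V)}\le\frac1{(4\pi t)^{d/2}}\int_\Omega e^{-t\,(V+\frac13U)}\,dx\quad\forall\;t>0\,.
\end{equation}
In each dimension $d\ge1$, the coefficient $\frac13$ is the largest possible.
\end{theorem}

Finite measure is not required here. For instance, let $m(x)^{-2}$ be the average over unit vectors $\omega$ of $\big(\inf\{|s|:x+s\,\omega\notin\Omega\}\big)^{-2}$. Then $d/(4m^2)$ is a Hardy potential (see \cite{Davies}), so that
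\[
Z_\Omega(t)\le\frac1{(4\pi t)^{d/2}}\int_\Omega e^{-d\,t/(12\,m^2)}\,dx\,.
\]
This is a version of Davies' bound with Weyl's constant.

The Dirichlet integral can be recovered from smooth Hardy potentials, by the following standard fact.

\begin{lemma}\label{Lem:X}
For $X\in C_c^\infty(\R^d;\R^d)$, the function $U_X:=\operatorname{div}X-|X|^2$ is a Hardy potential on $\R^d$, and
\[
\sup_X\int_{\R^d}U_X\,v^2\,dx=\int_{\R^d}|\nabla v|^2\,dx\quad\forall\;v\in\mathrm H^1(\R^d)\,.
\]
\end{lemma}

\begin{proof}
We have $\int(|\nabla v|^2-U_Xv^2)\,dx=\int|\nabla v+vX|^2\,dx$. If an $\mathrm L^2$ vector field $Y$ is orthogonal to all the fields $vX$, then $vY=0$. Since $\nabla v=0$ a.e.\ on $\{v=0\}$, $Y$ is orthogonal to $\nabla v$. Hence $-\nabla v$ is an $\mathrm L^2$ limit of fields $vX$.
\end{proof}

\subsubsection*{Semiclassical bounds}
We write $\lambda_-=\max\{-\lambda,0\}$ and
\[
\Lcl_{\gamma,d}:=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+\frac d2)}\,.
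\]
Inequality \eqref{GT} and the theorem of A.~Laptev and T.~Weidl will be used in the following form.

\begin{lemma}\label{Lem:Known}{\rm\cite{Simon,LW}}
Let $\Omega$ be bounded, $Q\in\mathrm L^\infty(\Omega)$, $\alpha>0$, $t>0$ and $\gamma\ge\frac32$. Then
\begin{align*}
\alpha^{d/2}\,\Tr e^{-t(-\alpha\Delta_\Omega+Q)}&\le(4\pi t)^{-d/2}\int_\Omega e^{-tQ}\,dx\,,\\
\alpha^{d/2}\,\Tr(-\alpha\Delta_\Omega+Q)_-^\gamma&\le\Lcl_{\gamma,d}\int_\Omega Q_-^{\gamma+\frac d2}\,dx\,.
\end{align*}
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main result}\label{Sec:Proof}

We treat two families of pairs $(G,c)$ at once:
\begin{align}
G(\lambda)&=e^{-t\lambda}\,,&c&=\tfrac13\,,&&t>0\,,\label{Pair1}\\
G(\lambda)&=\lambda_-^\gamma\,,&c&=\tfrac1{12}(\gamma-1)(\gamma-2)\,,&&2<\gamma\le3\,.\label{Pair2}
\end{align}

\begin{theorem}\label{Thm:Mono}
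Let $\Omega$ be bounded, let $W\in\mathrm L^\infty(\Omega)$ and let $U$ be a bounded Hardy potential on $\Omega$. For $(G,c)$ as in \eqref{Pair1} or \eqref{Pair2}, set
\[
H_\alpha:=\alpha\,(-\Delta_\Omega-c\,U)+W\,.
\]
Then $\alpha\mapsto\alpha^{d/2}\,\Tr G(H_\alpha)$ is non-increasing on $(0,\infty)$.
\end{theorem}

\begin{remark}
For $U=0$ this is Stubbe's theorem \cite{Stubbe}, and the first and fifth steps below follow \cite{HS,Stubbe}. The third and fourth steps correspond to the second and fourth steps of \cite{DEL}. The convexity inequality behind the third step goes back to \cite{HO}. The sum which appears there is the skew information of \cite{WY}, and its comparison with a classical Fisher information is akin to \cite{BC}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{Thm:Mono}]
Fix $\alpha>0$. Let $(u_j)\subset\mathrm H^1_0(\Omega)$ be a real orthonormal basis of eigenfunctions of $H_\alpha$, extended by zero, with eigenvalues $\lambda_j$. Put
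\[
g:=-G'\,,\quad g_j:=g(\lambda_j)\,,\quad G_j:=G(\lambda_j)\,.
\]
Since $\Omega$, $U$ and $W$ are bounded, we have
\begin{equation}\label{Growth}
C^{-1}j^{2/d}-C\le\lambda_j\le C\,j^{2/d}\quad\mbox{and}\quad\|\nabla u_j\|_2^2\le C\,j^{2/d}\,,
\end{equation}
with $C$ locally uniform in $\alpha$. This makes all the series below absolutely convergent.

\subsubsection*{First step}
We work in one direction at a time. Let $s$ be one of the coordinates, $\partial=\partial/\partial s$, and
\[
s_{jk}:=\int_\Omega s\,u_j\,u_k\,dx\,,\qquad D_{jk}:=\int_\Omega u_k\,\partial u_j\,dx=-D_{kj}\,.
\]
Test the equation of $u_j$ with $s\,u_k$, test that of $u_k$ with $s\,u_j$, and subtract. This gives
\[
(\lambda_j-\lambda_k)\,s_{jk}=2\,\alpha\,D_{jk}\,.
\]
In particular $D_{jk}=0$ if $\lambda_j=\lambda_k$, and such pairs are omitted from now on. By Parseval's identity,
\[
\frac12=-\int_\Omega s\,u_j\,\partial u_j\,dx=-\sum_ks_{jk}\,D_{jk}=2\,\alpha\sum_k\frac{D_{jk}^2}{\lambda_k-\lambda_j}\,,
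\]
where $\sum_k|s_{jk}D_{jk}|\le\|s\,u_j\|_2\,\|\partial u_j\|_2$. We multiply by $G_j$, sum over $j$ and symmetrize in $(j,k)$. We do the same with $g_j$ and the identity $\|\partial u_j\|_2^2=\sum_kD_{jk}^2$. The outcome is
\begin{equation}\label{SumRule}
\sum_jg_j\,\|\partial u_j\|_2^2-\frac1{2\,\alpha}\sum_jG_j=\sum_{j,k}\kappa(\lambda_j,\lambda_k)\,D_{jk}^2\,,
\end{equation}
where
\[
\kappa(\lambda,\mu):=\frac{g(\lambda)+g(\mu)}2-\frac{G(\lambda)-G(\mu)}{\mu-\lambda}\,.
\]

\subsubsection*{Second step}
We claim that
\begin{equation}\label{Kappa}
\kappa(\lambda,\mu)\ge c\,\big(\sqrt{g(\lambda)}-\sqrt{g(\mu)}\big)^2\quad\forall\;\lambda<\mu\,.
\end{equation}
In case \eqref{Pair1}, let $r=t\,(\mu-\lambda)/2$. After division by $g(\frac{\lambda+\mu}2)$, the claim becomes
\[
\cosh r-\frac{\sinh r}r\ge\frac23\,(\cosh r-1)\,.
\]
This is a classical bound on the logarithmic mean \cite{Carlson}. It holds because, for $n\ge1$, the coefficient of $r^{2n}/(2n)!$ on the left is $\frac{2n}{2n+1}\ge\frac23$.

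In case \eqref{Pair2}, let $q=\gamma-1\in(1,2]$, $a=\lambda_-$ and $b=\mu_-$. If $a=0$, both sides vanish. Otherwise $\mu-\lambda\ge a-b>0$ and
\begin{align*}
\frac{\kappa(\lambda,\mu)}\gamma&\ge\frac{a^q+b^q}2-\frac1{a-b}\int_b^ar^q\,dr\\
&=\frac{q\,(q-1)}{2\,(a-b)}\int_b^a(a-r)(r-b)\,r^{q-2}\,dr\ge\frac{q\,(q-1)}{12}\,a^{q-2}\,(a-b)^2\,.
\end{align*}
As $(b/a)^{q/2}\ge b/a$, we have $a^{q/2-1}(a-b)\ge a^{q/2}-b^{q/2}$, and \eqref{Kappa} follows.

\subsubsection*{Third step}
Define
\[
K(x,y):=\sum_j\sqrt{g_j}\;u_j(x)\,u_j(y)\,.
\]
The series converges in $\mathrm H^1(\R^{2d})$. Let $\partial_x$ and $\partial_y$ denote $\partial$ acting on the first and on the second variable. The function $(\partial_x+\partial_y)K$ vanishes outside $\Omega\times\Omega$, and its coefficient on $u_k(x)\,u_j(y)$ is $(\sqrt{g_j}-\sqrt{g_k})\,D_{jk}$. With $w(x,z):=K(x,x+z)$, we therefore have
\[
\sum_{j,k}\big(\sqrt{g_j}-\sqrt{g_k}\big)^2D_{jk}^2=\iint_{\R^d\times\R^d}|\partial_xw(x,z)|^2\,dx\,dz\,.
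\]
Consider the norm of $w$ along the fibers,
\[
v(x):=\Big(\int_{\R^d}w(x,z)^2\,dz\Big)^{1/2}=\Big(\sum_jg_j\,u_j(x)^2\Big)^{1/2}\,.
\]
The square roots of the partial sums are bounded in $\mathrm H^1_0(\Omega)$ and converge to $v$ in $\mathrm L^2$, so $v\in\mathrm H^1_0(\Omega)$. Since $v\,\partial v=\int w\,\partial_xw\,dz$, Schwarz's inequality gives $|\partial v|^2\le\int|\partial_xw|^2\,dz$ a.e. Thus
\begin{equation}\label{Schwarz}
\sum_{j,k}\big(\sqrt{g_j}-\sqrt{g_k}\big)^2D_{jk}^2\ge\int_\Omega|\partial v|^2\,dx\,.
\end{equation}

\subsubsection*{Fourth step}
We combine \eqref{SumRule}, \eqref{Kappa} and \eqref{Schwarz} and sum over the $d$ directions. Inequality \eqref{Hardy} extends to $\mathrm H^1_0(\Omega)$ because $U$ is bounded. Applying it to $v$, we find
\begin{equation}\label{Virial}
\sum_jg_j\,\|\nabla u_j\|_2^2-\frac d{2\,\alpha}\sum_jG_j\ge c\int_\Omega|\nabla v|^2\,dx\ge c\int_\Omega U\,v^2\,dx\,.
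\end{equation}

\subsubsection*{Fifth step}
The family $H_\alpha$ is analytic and has compact resolvent. Hence each $\lambda_j$ is a continuous, piecewise analytic function of $\alpha$ (see \cite[Chapter~VII]{Kato}). Outside a countable set of values of $\alpha$,
\[
\frac{d\lambda_j}{d\alpha}=\int_\Omega\big(|\nabla u_j|^2-c\,U\,u_j^2\big)\,dx\,.
\]
By \eqref{Growth}, the function $\Phi(\alpha):=\sum_jG_j$ is locally Lipschitz and can be differentiated term by term at these points. Using \eqref{Virial}, we get
\[
\Phi'(\alpha)=-\sum_jg_j\,\|\nabla u_j\|_2^2+c\int_\Omega U\,v^2\,dx\le-\frac d{2\,\alpha}\,\Phi(\alpha)\,.
\]
Therefore $\alpha^{d/2}\,\Phi(\alpha)$ is non-increasing.
\end{proof}

\begin{proof}[Proof of \eqref{GTU} and \eqref{Main}]
Assume first that $\Omega$, $U$ and $V$ are bounded. Take $W=V+\frac13U$, so that $H_1=-\Delta_\Omega+V$. For $0<\alpha<1$, Theorem~\ref{Thm:Mono} and Lemma~\ref{Lem:Known} give
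\[
\Tr e^{-tH_1}\le\alpha^{d/2}\,\Tr e^{-tH_\alpha}\le\frac1{(4\pi t)^{d/2}}\int_\Omega e^{-t\,(W-\frac\alpha3U)}\,dx\,.
\]
Letting $\alpha\to0$ proves \eqref{GTU} in this case. In general, exhaust $\Omega$ by an increasing sequence of open sets $\Omega_n\Subset\Omega$. On $\Omega_n$, both $U$ and $V$ are bounded and $U$ is a Hardy potential. The min-max values on $\Omega_n$ decrease to those on $\Omega$, and \eqref{GTU} follows by monotone convergence.

The choice $V=0$, $U=\lambda_1$ gives the first inequality in \eqref{Main}. For the second one, let $u$ be a normalized first eigenfunction. Jensen's inequality and the Euclidean logarithmic Sobolev inequality \cite{Weissler} yield
\[
-\log|\Omega|\le\int_\Omega u^2\log u^2\,dx\le\frac d2\,\log\Big(\frac2{\pi e\,d}\int_\Omega|\nabla u|^2\,dx\Big)\,,
\]
that is,
\begin{equation}\label{FK}
\lambda_1\ge\frac{\pi e\,d}2\,|\Omega|^{-2/d}\,.
\end{equation}
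This completes the proof of \eqref{Main}.
\end{proof}

The same argument applies to Riesz means. For $\gamma>2$, let
\[
c(\gamma):=\min\big\{\tfrac1{12}(\gamma-1)(\gamma-2)\,,\,\tfrac16\big\}\,.
\]

\begin{corollary}\label{Cor:Riesz}
Let $\gamma>2$, $V\in\mathrm L^\infty_{\rm loc}(\Omega)$, and let $U$ be a Hardy potential on $\Omega$. Then
\[
\Tr(-\Delta_\Omega+V)_-^\gamma\le\Lcl_{\gamma,d}\int_\Omega\big(V+c(\gamma)\,U\big)_-^{\gamma+\frac d2}\,dx\,.
\]
\end{corollary}

\begin{proof}
For $\gamma\le3$, repeat the previous proof with \eqref{Pair2} and the second inequality of Lemma~\ref{Lem:Known}. For $\gamma>3$, apply the case $\gamma=3$ to $V+\tau$ and integrate against $\tau^{\gamma-4}\,d\tau$ over $(0,\infty)$, as in \cite{AL}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality and a logarithmic Sobolev inequality for systems}\label{Sec:Dual}

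\subsubsection*{Optimality in Theorem~\ref{Thm:GT}}
Suppose that \eqref{GTU} holds with a coefficient $c$ in place of $\frac13$. For a small $a>0$, take
\[
\Omega=\R^d\,,\quad t=1\,,\quad V=a^2\,|x|^2\,,\quad U=d\,a^2-a^4\,|x|^2\,.
\]
Then $U$ is a Hardy potential, since $d\,a^2$ is the lowest eigenvalue of $-\Delta+a^4|x|^2$. The inequality reads
\[
(2\sinh a)^{-d}\le(2\,a)^{-d}\,(1-c\,a^2)^{-d/2}\,e^{-c\,d\,a^2}\,.
\]
Expanding to order $a^2$ gives $-\frac16\le\frac c2-c$, that is, $c\le\frac13$.

\subsubsection*{Optimality in Theorem~\ref{Thm:Main}}
Let $B\subset\R^d$ be the ball of radius $\sqrt d$ centered at the origin. By Stirling's formula, $|B|^{2/d}\to2\pi e$ as $d\to\infty$. Fix $t$ and $\tau$ with $0<t/6<\tau<1$. The Feynman-Kac formula gives
\[
(4\pi t)^{d/2}\,Z_B(t)=\int_{\R^d}\mathbb P\big(x+b(s)\in B\ \mbox{ for all }s\in[0,t]\big)\,dx\,,
\]
where $b$ is the Brownian bridge from $0$ to $0$ in time $t$ for the generator $\Delta$. By Fubini's theorem and a translation in $x$, we may replace $b$ by $\beta:=b-\frac1t\int_0^tb(s)\,ds$.

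The coordinates of $\beta$ are independent copies of a continuous centered Gaussian process $\beta_1$, whose variance is $t/6$ at every time. By the law of large numbers in $C([0,t])$, $|\beta|^2/d$ converges uniformly to $t/6$, in probability, as $d\to\infty$. Moreover $x\cdot\beta$ has the law of $|x|\,\beta_1$. Hence the probability above tends to $1$, uniformly for $|x|^2\le(1-\tau)\,d$. For large $d$ we obtain
\[
(4\pi t)^{d/2}\,Z_B(t)\ge\tfrac12\,(1-\tau)^{d/2}\,|B|\,.
\]
Suppose that the last bound in \eqref{Main} holds with $M$ in place of $\frac{\pi e}6$ for infinitely many $d$. Then
\[
\frac{M\,t}{2\pi e}\le-\frac12\,\log(1-\tau)\,.
\]
Letting $\tau\to t/6$ and then $t\to0$ gives $M\le\frac{\pi e}6$. By \eqref{FK}, the coefficient $\frac13$ in \eqref{Main} cannot be increased either. The proofs of Theorems~\ref{Thm:Main} and~\ref{Thm:GT} are now complete.

\subsubsection*{A dual formulation}
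It is known from \cite{DFLP} that \eqref{GT} is dual to a logarithmic Sobolev inequality for orthonormal systems. Theorem~\ref{Thm:GT} adds a von Weizs\"acker term to that inequality.

\begin{corollary}\label{Cor:Entropy}
Let $\Omega$ be bounded and let $f_1,\dots,f_n\in\mathrm H^1_0(\Omega)$ be orthonormal in $\mathrm L^2(\Omega)$. Let $\nu_j>0$ with $\sum_j\nu_j=1$, and $\rho=\sum_j\nu_jf_j^2$. Then, for all $t>0$,
\begin{multline*}
t\sum_j\nu_j\,\|\nabla f_j\|_2^2+\sum_j\nu_j\log\nu_j\\
\ge\frac t3\int_\Omega|\nabla\sqrt\rho\,|^2\,dx+\int_\Omega\rho\log\rho\,dx+\frac d2\,\log(4\pi t)\,.
\end{multline*}
\end{corollary}

\begin{proof}
Let $\rho_\varepsilon=\min\{\max\{\rho,\varepsilon\},1/\varepsilon\}$ and $V=-\frac1t\log\rho_\varepsilon-\frac13U_X$. The Gibbs variational principle and \eqref{GTU} give
\begin{align*}
t\sum_j\nu_j\,\|\nabla f_j\|_2^2+t\int_\Omega V\rho\,dx+\sum_j\nu_j\log\nu_j&\ge-\log\Tr e^{-t(-\Delta_\Omega+V)}\\
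&\ge\frac d2\,\log(4\pi t)-\log\int_\Omega\rho_\varepsilon\,dx\,.
\end{align*}
By Sobolev's inequality, $\rho\log\rho$ is integrable. We let $\varepsilon\to0$ and then optimize over $X$ with Lemma~\ref{Lem:X}.
\end{proof}

Formally, the gradient term with coefficient $\frac13$ is Wigner's first quantum correction \cite{Wigner} to the classical free energy, written in terms of the density. Corollary~\ref{Cor:Entropy} says that the expansion, stopped at this order, is a lower bound at every temperature.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Beyond the heat trace: Lieb-Thirring inequalities with a gradient term}\label{Sec:LT}

The coefficient $c(\gamma)$ tends to $0$ as $\gamma\to2$. To reach lower exponents we split the variables, as in \cite{DEL,LW}. A sharp Lieb-Thirring inequality is applied in the first group of variables and the gain is collected in the second.

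Let $R_\gamma=1$ for $\gamma\ge\frac32$ and $R_1=2/\sqrt3$. Write $x=(x',y)\in\R^k\times\R^{d-k}$ with $1\le k<d$. For these values of $\gamma$ and for a bounded potential $Q$ with compact support, it is known that
\begin{equation}\label{Lift}
\Tr(-\Delta+Q)_-^\gamma\le R_\gamma\,\Lcl_{\gamma,k}\int_{\R^k}\Tr\big(-\Delta_y+Q(x',\cdot)\big)_-^{\gamma+\frac k2}\,dx'\,.
\end{equation}
For $\gamma\ge\frac32$ this follows from the operator-valued inequality of \cite{LW}. For $\gamma=1$, one uses in the first variable the recent operator-valued inequality of L.~Read and M.~Schulz \cite{RS}, whose constant is $4/(3\sqrt3\,\pi)=R_1\,\Lcl_{1,1}$, and then \cite{LW} in the next $k-1$ variables. Only the statements below with $\gamma=1$ depend on \cite{RS}.

\begin{theorem}\label{Thm:LT}
Let $\gamma=1$ or $\gamma\ge\frac32$. Let $k$ be an integer with $1\le k<d$ and $\gamma+\frac k2>2$, and put
\[
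\theta:=\frac{d-k}d\;c\big(\gamma+\tfrac k2\big)\,.
\]
If $V\in\mathrm L^\infty_{\rm loc}(\Omega)$ and $U$ is a Hardy potential on $\Omega$, then
\[
\Tr(-\Delta_\Omega+V)_-^\gamma\le R_\gamma\,\Lcl_{\gamma,d}\int_\Omega(V+\theta\,U)_-^{\gamma+\frac d2}\,dx\,.
\]
\end{theorem}

Thus, if $d\ge3$, the Laptev-Weidl inequality admits a correction in its whole range $\gamma\ge\frac32$. For $d=3$ and $\gamma=\frac32$ we get $\theta=\frac1{48}$.

\begin{proof}
Let $W$ be bounded with compact support and let $X\in C_c^\infty(\R^d;\R^d)$. For a set $E\subset\{1,\dots,d\}$ with $d-k$ elements, define
\[
Q_E:=W-c\big(\gamma+\tfrac k2\big)\sum_{i\in E}\big(\partial_iX_i-X_i^2\big)\,.
\]
By Lemma~\ref{Lem:X}, the sum is a Hardy potential in the variables $y=(x_i)_{i\in E}$ when the others are frozen. We apply \eqref{Lift}, then Corollary~\ref{Cor:Riesz} in $\R^{d-k}$, and use $\Lcl_{\gamma,k}\,\Lcl_{\gamma+k/2,d-k}=\Lcl_{\gamma,d}$. This gives
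\[
\Tr(-\Delta+Q_E)_-^\gamma\le R_\gamma\,\Lcl_{\gamma,d}\int_{\R^d}W_-^{\gamma+\frac d2}\,dx\,.
\]
The left-hand side is a convex function of the potential, and the average of $Q_E$ over all $E$ is $W-\theta\,U_X$. Hence
\begin{equation}\label{LTX}
\Tr(-\Delta+W-\theta\,U_X)_-^\gamma\le R_\gamma\,\Lcl_{\gamma,d}\int_{\R^d}W_-^{\gamma+\frac d2}\,dx\,.
\end{equation}

It remains to replace $U_X$ by $U$. By exhaustion, we may assume that $\Omega$, $U$ and $V$ are bounded. Let $W=V+\theta\,U$ on $\Omega$ and $W=0$ elsewhere. Let $u_j$ be orthonormal eigenfunctions of $-\Delta_\Omega+V$ for the eigenvalues $\lambda_j<0$, and let
\[
v:=\Big(\gamma\sum_j|\lambda_j|^{\gamma-1}u_j^2\Big)^{1/2}\in\mathrm H^1_0(\Omega)\,.
\]
We use the $u_j$ as trial functions. By the convexity of $\lambda\mapsto\lambda_-^\gamma$, the left-hand side of \eqref{LTX} is at least
\[
\sum_j\Big(\lambda_j-\theta\int_\Omega(U_X-U)\,u_j^2\,dx\Big)_-^\gamma\ge\sum_j|\lambda_j|^\gamma+\theta\int_\Omega(U_X-U)\,v^2\,dx\,.
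\]
By Lemma~\ref{Lem:X} and \eqref{Hardy}, the supremum over $X$ of the last integral is non-negative.
\end{proof}

For $\gamma=1$, the result is best read as a bound on the kinetic energy of fermions. Let $K_d^{\rm cl}:=\frac d{d+2}\,(\Lcl_{0,d})^{-2/d}$. Let $K_d$ be the best constant in
\[
\sum_j\|\nabla f_j\|_2^2\ge K_d\int_{\R^d}\rho^{1+\frac2d}\,dx\,,\qquad\rho:=\sum_jf_j^2\,,
\]
for finite families $(f_j)\subset\mathrm H^1(\R^d)$ which are orthonormal in $\mathrm L^2(\R^d)$. The Lieb-Thirring conjecture predicts $K_d=K_d^{\rm cl}$ for $d\ge3$ (see \cite{Frank}). The bound obtained from \cite{RS} is $K_d\ge(3/4)^{1/d}K_d^{\rm cl}$. We do not prove the conjecture, but we improve on this bound.

\begin{corollary}\label{Cor:Kinetic}
Let $d\ge4$ and $\theta_d:=\max\big\{\frac{d-3}{16\,d},\frac{d-4}{6\,d}\big\}$. For every family as above,
\begin{equation}\label{Kinetic}
\sum_j\|\nabla f_j\|_2^2\ge\big(\tfrac34\big)^{1/d}K_d^{\rm cl}\int_{\R^d}\rho^{1+\frac2d}\,dx+\theta_d\int_{\R^d}|\nabla\sqrt\rho\,|^2\,dx\,.
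\end{equation}
Moreover $K_d>(3/4)^{1/d}K_d^{\rm cl}$.
\end{corollary}

\begin{proof}
By \eqref{LTX} with $\gamma=1$ and $k=3$ or $k=4$,
\[
\sum_j\|\nabla f_j\|_2^2\ge\theta_d\int_{\R^d}U_X\,\rho\,dx-\int_{\R^d}W\rho\,dx-R_1\,\Lcl_{1,d}\int_{\R^d}W_-^{1+\frac d2}\,dx\,.
\]
Optimizing over $X$ and $W$ gives \eqref{Kinetic}, since $R_1^{-2/d}=(3/4)^{1/d}$.

Next, P.~T.~Nam \cite{Nam} (see also \cite{SS}) proved an inequality with a gradient term of the opposite sign: for every $\varepsilon\in(0,1)$ there is a constant $C_{\varepsilon,d}>0$ such that
\[
\sum_j\|\nabla f_j\|_2^2\ge(1-\varepsilon)\,K_d^{\rm cl}\int_{\R^d}\rho^{1+\frac2d}\,dx-C_{\varepsilon,d}\int_{\R^d}|\nabla\sqrt\rho\,|^2\,dx\,.
\]
Choose $\varepsilon$ with $1-\varepsilon>(3/4)^{1/d}$, and take the convex combination of this inequality and \eqref{Kinetic} in which the gradient terms cancel.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
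\section{Heat trace inequalities on minimal submanifolds}\label{Sec:General}

No symmetrization has been used, and the proof of \eqref{GTU} relies mainly on the fact that the coordinates are harmonic. Let $\mathcal M$ be a smooth $d$-dimensional minimal submanifold of $\R^N$, of arbitrary codimension. Hardy potentials on open subsets of $\mathcal M$ are defined by \eqref{Hardy}, with the induced metric and measure.

\begin{theorem}\label{Thm:Minimal}
Inequality \eqref{GTU} holds on every open set $\Omega\subset\mathcal M$. If $\Omega$ has finite measure, then for all $t>0$,
\[
Z_\Omega(t)\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,e^{-\frac13t\lambda_1}\le\frac{|\Omega|}{(4\pi t)^{d/2}}\,\exp\Big(-\frac\pi e\,\frac{d\,t}{|\Omega|^{2/d}}\Big)\,.
\]
In particular, \eqref{HH} holds on $\mathcal M$.
\end{theorem}

\begin{proof}
For \eqref{GTU}, we may again assume that $\Omega$ is relatively compact and that $U$ and $V$ are bounded. We list the changes to Section~\ref{Sec:Proof}. Let $x_1,\dots,x_N$ be the ambient coordinates and $\partial_i:=\langle\nabla x_i,\nabla\,\cdot\,\rangle$. These vector fields are divergence free because $\Delta x_i=0$. They satisfy
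\[
\sum_{i=1}^N|\nabla x_i|^2=d\quad\mbox{and}\quad\sum_{i=1}^N|\partial_iu|^2=|\nabla u|^2\,.
\]
In the first step we take $s=x_i$ and $\partial=\partial_i$. The matrix $D_{jk}$ is still antisymmetric, and the number $\frac12$ is replaced by $\frac12\int_\Omega|\nabla x_i|^2u_j^2$. These numbers add up to $\frac d2$. The second step is unchanged.

In the third step, we do not change variables. For a.e.\ $x$ we have $\int_\Omega K\,\partial_{i,y}K\,dy=0$, so that
\[
v\,\partial_iv=\int_\Omega K\,(\partial_{i,x}+\partial_{i,y})K\,dy\,.
\]
Schwarz's inequality then gives \eqref{Schwarz}. Summing over $i$ yields \eqref{Virial}, and the fifth step is unchanged.

To pass to the limit $\alpha\to0$, let $p_s$ be the Dirichlet heat kernel of $\Omega$. The abstract Golden-Thompson inequality \cite{Simon} gives
\[
\Tr e^{-tH_\alpha}\le\int_\Omega p_{\alpha t}(x,x)\,e^{-t\,(W-\frac\alpha3U)}\,dx\,.
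\]
By domain monotonicity and the short time asymptotics of heat kernels, $(4\pi s)^{d/2}p_s(x,x)\le1+o(1)$ as $s\to0$, uniformly on $\Omega$. This proves \eqref{GTU}.

The choice $V=0$, $U=\lambda_1$ gives the first bound on $Z_\Omega(t)$. Keeping only the first eigenvalue in it, we find
\[
e^{-\frac23t\lambda_1}\le|\Omega|\,(4\pi t)^{-d/2}\quad\forall\;t>0\,.
\]
Hence $\lambda_1>0$, and $t=3d/(4\lambda_1)$ gives $\lambda_1\ge\frac{3\pi d}e\,|\Omega|^{-2/d}$. The second bound follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
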